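\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}
\newtheorem{question}{Question}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PC}{\mathcal{PC}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\sspan}[1]{\langle #1\rangle}
\newcommand{\gen}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Recognizing pseudo-composition algebras and train algebras of rank 3 by a single axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorshkov, Mamontov, and Staroletov proved that a primitive $\PC(\eta)$-axial algebra is a pseudo-composition algebra or a train algebra of rank~3. We obtain this conclusion for every $\J(\alpha,\beta)$-axial algebra, not assumed to be primitive, which has just one primitive axis $a$ with $A_\alpha(a)^2\subseteq\sspan{a}$. The parameters are arbitrary and the characteristic is not two. The only exceptions are two explicit families, of dimensions $2$ and $3$, with $\beta\neq\frac12$.

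We also determine all primitive $\J(\alpha,\beta)$-axial algebras when $\beta\neq\frac12$, and derive them explicitly from algebras of Jordan type half when $\beta=\frac12$.
\end{abstract}

{\bf MSC classes:} 17A99, 17C27, 17D92

\section{Introduction}
All algebras in this paper are commutative algebras over a field $\F$ of characteristic not two. We consider two classes defined by cubic equations. A {\it pseudo-composition algebra} satisfies $x^3=(x,x)x$ for some non-zero symmetric bilinear form. Such algebras, and their connection with cubic Jordan algebras, are studied in~\cite{MO93,EO00}. A {\it train algebra of rank~$3$} satisfies $x^3+\lambda_1w(x)x^2+\lambda_2w(x)^2x=0$, where $\lambda_1,\lambda_2\in\F$ and $w$ is a non-zero homomorphism to $\F$. This notion goes back to Etherington~\cite{Eth39}. Both classes are treated in~\cite{W99}.

These algebras can be recognized from their idempotents. For an element $a$ of an algebra $A$, let $ad_a$ be the operator of multiplication by $a$ and let $A_\lambda(a)$ be its $\lambda$-eigenspace. A {\it fusion law} consists of a set $\mathcal F\subseteq\F$ and subsets $\lambda\ast\mu\subseteq\mathcal F$ for $\lambda,\mu\in\mathcal F$. An {\it $\mathcal F$-axis} is a non-zero idempotent $a$ such that
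$$A=\bigoplus_{\lambda\in\mathcal F}A_\lambda(a)\quad\text{and}\quad A_\lambda(a)A_\mu(a)\subseteq\bigoplus_{\nu\in\lambda\ast\mu}A_\nu(a).$$
It is {\it primitive} if $A_1(a)$ is the linear span $\sspan a$. An algebra generated by (primitive) $\mathcal F$-axes is a {\it (primitive) $\mathcal F$-axial algebra}~\cite{HRS}. We use the two laws in Table~\ref{t:1}, where the three eigenvalues are always distinct. A $\J(0,\beta)$-axis $a$ with $A_0(a)^2\subseteq A_0(a)$ is said to be of {\it Jordan type} $\beta$.

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|c|}
\hline
$\ast$&$1$&$\eta$&$\frac12$\\ \hline\hline
$1$&$1$&$\eta$&$\frac12$\\ \hline
$\eta$&$\eta$&$1$&$\frac12$\\ \hline
$\frac12$&$\frac12$&$\frac12$&$1,\eta$\\ \hline
\end{tabular}\hspace{15pt}
\begin{tabular}{|c||c|c|c|}
\hline
$\ast$&$1$&$\alpha$&$\beta$\\ \hline\hline
$1$&$1$&$\alpha$&$\beta$\\ \hline
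$\alpha$&$\alpha$&$1,\alpha$&$\beta$\\ \hline
$\beta$&$\beta$&$\beta$&$1,\alpha$\\ \hline
\end{tabular}
\end{center}
\caption{Fusion laws $\PC(\eta)$ and $\J(\alpha,\beta)$}\label{t:1}
\end{table}

Gorshkov, Mamontov, and Staroletov~\cite[Theorem~1.1]{GMS} proved that, in characteristic not $2$ or $3$, a primitive $\PC(\eta)$-axial algebra is a pseudo-composition algebra for $\eta=-1$ and a train algebra of rank~$3$ for $\eta\neq-1$. Among the non-trivially graded laws on $\{1,\eta,\frac12\}$ that contain $\PC(\eta)$, the largest is $\J(\eta,\frac12)$. Primitive $\J(\alpha,\beta)$-axial algebras with two generators were studied by Whybrow~\cite{Why} and Afanasev~\cite{Af}. Afanasev also proved that three generators give dimension at most~$9$, provided that the projections of axes onto each other are symmetric.

Call a $\J(\alpha,\beta)$-axis $a$ {\it strict} if it is primitive and $A_\alpha(a)^2\subseteq\sspan a$. The hypothesis of~\cite{GMS} says that $\beta=\frac12$ and all generating axes are strict. We show that one strict axis is enough, and we allow every $\beta$ as well as characteristic~$3$.

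Two small algebras appear in the statement. The algebra $2B(\lambda)$ has a basis of idempotents $a,b$ with $ab=\lambda(a+b)$. The algebra $3C(\alpha,\beta)$ has a basis of three idempotents such that, for each ordering $a,b,c$ of them,
\begin{equation}\label{e:line}
ab=\tfrac{\alpha+\beta}{2}(a+b)+\tfrac{\alpha-\beta}{2}c.
\end{equation}
Up to a change of parameters, it is the generalized Matsuo algebra of Krasnov and Tkachev~\cite{KT}.

\begin{theorem}\label{th:1}
Let $A$ be a $\J(\alpha,\beta)$-axial algebra, not necessarily primitive, that contains at least one strict axis. Then all axes of $A$ are primitive, and we have the following.
\begin{enumerate}[$(i)$]
\item If $\beta=\frac12$ and $\alpha=-1$, then $A$ is a pseudo-composition algebra.
\item If $\beta=\frac12$ and $\alpha\neq-1$, then $A$ is a train algebra of rank~$3$ with the equation $x^3=(1+\alpha)w(x)x^2-\alpha w(x)^2x$.
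\item If $\beta\neq\frac12$, then $A$ is one of these algebras:
\begin{enumerate}[$(a)$]
\item a train algebra with the equation $x^2=w(x)x$, and hence $x^3=w(x)x^2$;
\item the pseudo-composition algebra $2B(-1)$;
\item $2B(\alpha)$, where $\beta(1+2\alpha)=1$;
\item $3C(\alpha,\beta)$, where $3\alpha(\alpha+\beta)=1+\beta$.
\end{enumerate}
\end{enumerate}
In cases $(i)$ and $(ii)$ all axes of $A$ are strict. If $\dim A\geq4$, then $A$ is always a pseudo-composition algebra or a train algebra of rank~$3$.
\end{theorem}

The algebras in $(c)$ and $(d)$ do occur and belong to neither class. The conclusion also fails if we require no axis to be primitive, or if we give up the grading. These facts are proved in Section~\ref{s:ex}.

Our second theorem describes primitive algebras without any condition on $A_\alpha(a)^2$. Let $X$ be a set of points with a family of $3$-element subsets, called lines, any two points lying on at most one line. For $a\in X$, let $\sigma_a$ swap the other two points of each line through $a$ and fix all remaining points. If every $\sigma_a$ maps lines to lines, then $X$ is a {\it Fischer space}. These are the geometries of $3$-transposition groups. Let $M_{\alpha,\beta}(X)$ be the algebra with basis $X$ in which $a^2=a$, distinct non-collinear points satisfy $ab=\alpha(a+b)$, and \eqref{e:line} holds on every line $\{a,b,c\}$. For $\alpha=0$ this is a Matsuo algebra.

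Each $\J(\alpha,\beta)$-axis $a$ defines an automorphism $\tau_a$, the {\it Miyamoto involution}, which fixes $A_1(a)\oplus A_\alpha(a)$ and negates $A_\beta(a)$. A set of axes is {\it closed} if it is invariant under the Miyamoto involutions of its members. A {\it trace} is a linear map $t:A\to\F$ that equals $1$ on a closed generating set of primitive axes. Given a trace and $\theta\in\F$, denote by $A^{(\theta)}$ the space $A$ with the product
$$x\ast y=(1-2\theta)xy+\theta\bigl(t(x)y+t(y)x\bigr).$$
When $t$ is a homomorphism, this operation is known as gametization~\cite{MVB}.

\begin{theorem}\label{th:2}
The non-zero primitive $\J(\alpha,\beta)$-axial algebras are exactly the following.
\begin{enumerate}[$(i)$]
\item For $\beta\neq\frac12$: the non-zero quotients of the algebras $M_{\alpha,\beta}(X)$, where $X$ is a Fischer space.
\item For $\beta=\frac12$ and $\alpha=0$: the non-zero primitive axial algebras $J$ of Jordan type $\frac12$.
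\item For $\beta=\frac12$ and $\alpha\neq0$: the algebras $J^{(\alpha)}$, where $J$ is as in $(ii)$ and has a trace $t$, together with the quotients $J^{(\alpha)}/\sspan{\mathbf 1}$, where $J$ also has an identity element $\mathbf 1$ with $t(\mathbf 1)=2-\frac1\alpha$.
\end{enumerate}
\end{theorem}

For algebras of Jordan type, part $(i)$ is due to Hall, Rehren, and Shpectorov~\cite{HRS}; see also~\cite{HSS}. Parts $(ii)$ and $(iii)$ reduce the problem to algebras of Jordan type $\frac12$, which we do not classify. For $\alpha=-1$ the last condition reads $t(\mathbf 1)=3$, in agreement with the construction of pseudo-composition algebras from cubic Jordan algebras.

De Medts, Rowen, and Segev~\cite{DRS} proved that a primitive axial algebra of Jordan type with four generating axes has dimension at most $81$. Such bounds now carry over to all parameters. Let $d_n(\alpha,\beta)$ be the supremum of the dimensions of $\F$-algebras generated by at most $n$ primitive $\J(\alpha,\beta)$-axes.

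\begin{cor}\label{c:dim}
For all $n$, $\alpha$, and $\beta$ we have $d_n(\alpha,\beta)\leq d_n(0,\frac12)$, with equality if $\beta=\frac12$. Moreover, $d_4(\alpha,\beta)=81$.
\end{cor}

Theorem~\ref{th:1} leaves one kind of $\PC(\eta)$-axial algebra to be understood.

\begin{question}
What is the structure of $\PC(\eta)$-axial algebras in which no axis is primitive?
\end{question}

Section~\ref{s:two} deals with pairs of primitive axes and the Frobenius form. Theorem~\ref{th:1} is proved in Section~\ref{s:one}, and Theorem~\ref{th:2} and Corollary~\ref{c:dim} in Section~\ref{s:all}. Section~\ref{s:ex} contains the examples.

\section{$\J(\alpha,\beta)$-axial algebras generated by two primitive axes}\label{s:two}
Until Section~\ref{s:ex}, an axis means a $\J(\alpha,\beta)$-axis. Lemma~\ref{l:span} and Propositions~\ref{p:2gen} and~\ref{p:form} are essentially contained in~\cite{Why,Af}, and they rest on ideas from~\cite{HRS,HSS}. We include short proofs because we need the formulas that arise in them.

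The subalgebra generated by a set $X$ is denoted by $\gen X$. For a primitive axis $a$, let $\varphi_a(x)a$ be the projection of $x$ on $A_1(a)$. If $g$ is an automorphism, then $\tau_{a^g}=g^{-1}\tau_ag$. In particular, an automorphism that fixes $a$ commutes with $\tau_a$.

\begin{lem}\label{l:axis}
If $a$ is a primitive axis of $A$, then for all $x\in A$
\begin{equation}\label{e:ad}
ax=(1-\alpha)\varphi_a(x)a+\tfrac{\alpha+\beta}{2}x+\tfrac{\alpha-\beta}{2}x^{\tau_a}.
\end{equation}
Conversely, let $a$ be a non-zero idempotent fixed by an automorphism $\sigma$ with $\sigma^2=1$. If $ax-\frac{\alpha+\beta}{2}x-\frac{\alpha-\beta}{2}x^\sigma\in\sspan a$ for all $x$, then $a$ is a primitive axis and $\tau_a=\sigma$.
\end{lem}
\begin{proof}
Formula \eqref{e:ad} holds on each eigenspace. For the converse, if $x^\sigma=-x$, then $ax-\beta x$ lies in $\sspan a$ and is negated by $\sigma$, so it is zero. On the fixed space of $\sigma$, the operator $ad_a-\alpha$ has image $\sspan a$ and does not annihilate $a$. Hence this fixed space is $\sspan a\oplus A_\alpha(a)$. The fusion law holds because $\sigma$ is an automorphism.
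\end{proof}

The {\it closure} of a set $X$ of axes is the union of the orbits of its members under the group generated by all $\tau_a$ with $a\in X$. It is a closed set.

\begin{lem}\label{l:span}
If $X$ is a set of primitive axes, then $\gen X$ is spanned by the closure of $X$.
\end{lem}
\begin{proof}
The closure lies in $\gen X$, since $\tau_a$ is a polynomial in $ad_a$. Its span is a subalgebra by~\eqref{e:ad}.
\end{proof}

\begin{prop}\label{p:2gen}
Let $a$ and $b$ be distinct primitive axes and $B=\gen{a,b}$. Then $B=\sspan{a,b,ab}$ and, up to interchanging $a$ and $b$, the pair has one of three types.
\begin{enumerate}
\item[$(C)$] $ab=\alpha(a+b)$, $a^{\tau_b}=a$, $b^{\tau_a}=b$, and $\varphi_a(b)=\varphi_b(a)=\frac{\alpha}{1-\alpha}$.
\item[$(S)$] $ab=\beta a+\alpha b$, $\beta(1+2\alpha)=1$, and $b^{\tau_a}=b$. The axis $a'=a^{\tau_b}$ forms a pair of type $(C)$ with $a$, and $b=\beta(a+a')$.
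\item[$(L)$] $a^{\tau_b}\neq a$, $b^{\tau_a}\neq b$, and $\varphi_a(b)=\varphi_b(a)$.
\end{enumerate}
If the type is $(L)$ and $\beta\neq\frac12$, then $\varphi_a(b)=\frac{\alpha+\beta}{2(1-\alpha)}$ and \eqref{e:line} holds with $c=a^{\tau_b}=b^{\tau_a}$. In this case either $\dim B=3$, or $\beta=-1$ and $ab=c=-a-b$.
\end{prop}
\begin{proof}
Put $\varphi=\varphi_a(b)$ and $\varphi'=\varphi_b(a)$, and write $b=\varphi a+u+v$ with $u\in A_\alpha(a)$ and $v\in A_\beta(a)$. The space $\sspan{a,b,ab}=\sspan{a,u,v}$ is invariant under $\tau_a$ and, by symmetry, under $\tau_b$. So it equals $B$ by Lemma~\ref{l:span}.

Suppose that $\dim B=2$ and $ab=pa+qb$. The action of $ad_a$ on $B/\sspan a$ shows that $q\in\{\alpha,\beta\}$, and likewise $p\in\{\alpha,\beta\}$. Since $\varphi_a(ab)=\varphi$ and $\varphi_b(ab)=\varphi'$, we have
\begin{equation}\label{e:pq}
\varphi=\frac{p}{1-q},\qquad \varphi'=\frac{q}{1-p}.
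\end{equation}
If $q=\alpha$, then $b^{\tau_a}=b$. If $q=\beta$, then $b^{\tau_a}=2\varphi a-b$ and $(b-\varphi a)^2\in\sspan a$, which means that $2\beta\varphi=1$. The symmetric statements hold for $p$.

Thus $p=q=\alpha$ gives type $(C)$. If $p=\beta$ and $q=\alpha$, then $2\beta\varphi'=1$ gives $\beta(1+2\alpha)=1$ and $a'=\beta^{-1}b-a$. Then $aa'=\alpha(a+a')$, and the type is $(S)$. If $p=q=\beta$, then the type is $(L)$ and $2\beta^2=1-\beta$. For $\beta\neq\frac12$ this forces $\beta=-1$, $\varphi=-\frac12$, and $a^{\tau_b}=b^{\tau_a}=-a-b$, as required.

Suppose that $\dim B=3$. Then $u,v\neq0$, so $\tau_a$ moves $b$, and similarly $\tau_b$ moves $a$. The $A_\beta(a)$-component of $b^2=b$ gives
\begin{equation}\label{e:uv}
uv=(\half-\beta\varphi)v.
\end{equation}
Put $\pi=(1-\beta)\varphi-\beta$, $\pi'=(1-\beta)\varphi'-\beta$, and
\begin{equation}\label{e:s}
s=ab-\beta(a+b)=\pi a+(\alpha-\beta)u.
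\end{equation}
The fixed spaces of $\tau_a$ and $\tau_b$ in $B$ are $\sspan{a,s}$ and $\sspan{b,s}$. Hence $s^2\in\sspan s$ and $ad_s$ acts on $B/\sspan s$. With $\kappa=\frac{\alpha-\beta}{2}-\beta^2$, we have
$$sa=\alpha s+(1-\alpha)\pi a,\quad sb=\alpha s+(1-\alpha)\pi'b,\quad sv=\bigl(\beta(1-\alpha)\varphi+\kappa\bigr)v.$$
Computing the trace of $ad_s$ on $B/\sspan s$ in the bases $a,b$ and $a,v$, we get
$$(1-\alpha)\pi'=\beta(1-\alpha)\varphi+\kappa.$$
Subtracting the same equation with $a$ and $b$ interchanged gives $\varphi=\varphi'$. The equation then becomes $(1-2\beta)\bigl(2(1-\alpha)\varphi-\alpha-\beta\bigr)=0$. For $\beta\neq\frac12$ this gives the stated value of $\varphi$, and \eqref{e:ad} shows that \eqref{e:line} holds both for $c=b^{\tau_a}$ and for $c=a^{\tau_b}$.
\end{proof}

Since $1,\alpha,\beta$ are distinct, type $(S)$ requires $\alpha\notin\{0,\frac12,-1\}$ and $\beta\notin\{0,\frac12\}$. This type was found in~\cite[Proposition~2]{Af}. We need to know that it cannot occur inside a larger algebra.

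\begin{prop}\label{p:skew}
If a primitive axial algebra $A$ contains a pair of type $(S)$, then $A\cong2B(\alpha)$.
\end{prop}
\begin{proof}
We use the notation of $(S)$, so that $B=\sspan{a,a'}\cong2B(\alpha)$. The involutions $\tau_a$ and $\tau_{a'}$ commute and fix $B$ pointwise. By \eqref{e:ad} and $b=\beta(a+a')$, the operator induced by $\tau_b$ on $A/B$ is a linear combination of $1$, $\tau_a$, and $\tau_{a'}$. So it commutes with $\tau_a$, and on $A/B$ we have $\tau_{a'}=\tau_b\tau_a\tau_b=\tau_a$ and $ad_b=2\beta\,ad_a$. As $2\alpha\beta\notin\{\alpha,\beta\}$, the operator $ad_a$ has no eigenvalue $\alpha$ on $A/B$. Hence the commuting involutions $\tau_a$ and $\tau_{a'}$ both have fixed space $B$ in $A$, and so they are equal.

Suppose that there is a primitive axis $c\notin B$. Put $c'=c^{\tau_a}=c^{\tau_{a'}}\neq c$ and let $x\in\{a,a'\}$. If the pair $x,c$ has type $(L)$, then $x=(c')^{\tau_c}$ and $\tau_c$ moves $c'$. Otherwise it has type $(S)$, with $x=\beta(c+c')$, and $\tau_c$ fixes $c'$. Therefore the type is the same for both choices of $x$, and $a=a'$; a contradiction.
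\end{proof}

\begin{prop}\label{p:form}
Let $A$ be a primitive axial algebra without pairs of type $(S)$. Then there is a symmetric bilinear form on $A$ with $(a,x)=\varphi_a(x)$ for every primitive axis $a$. It is invariant under automorphisms and is a Frobenius form, that is, $(xy,z)=(x,yz)$. Distinct eigenspaces of a primitive axis are orthogonal.
\end{prop}
\begin{proof}
Choose a basis of primitive axes and put $(b,x)=\varphi_b(x)$ for $b$ in this basis. The resulting form is symmetric by Proposition~\ref{p:2gen}. For any primitive axis $a$ and any basis element $b$, we have $(a,b)=\varphi_b(a)=\varphi_a(b)$. So $(a,x)=\varphi_a(x)$ for all $x$, and invariance follows. Now $a$ is orthogonal to $A_\alpha(a)$ and $A_\beta(a)$, and these two spaces are orthogonal because $\tau_a$ preserves the form. Thus $ad_a$ is self-adjoint, and by linearity so is every $ad_y$.
\end{proof}

\begin{cor}\label{c:fischer}
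Let $\beta\neq\frac12$, and let $X$ be a closed set of primitive axes without pairs of type $(S)$. Take as lines the triples $\{a,b,b^{\tau_a}\}$, where $a,b\in X$ form a pair of type $(L)$. Then $X$ is a Fischer space, $\tau_a$ induces $\sigma_a$, and $\gen X$ is a quotient of $M_{\alpha,\beta}(X)$.
\end{cor}
\begin{proof}
The involutions $\tau_a$ and $\tau_b$ generate the full symmetric group on such a triple. So any two of its points have type $(L)$ and determine the same triple. Each $\tau_a$ maps lines to lines, and the products are given by Proposition~\ref{p:2gen}.
\end{proof}

\section{Proof of Theorem~\ref{th:1}}\label{s:one}
In this section $A$ is a $\J(\alpha,\beta)$-axial algebra and $a$ is a strict axis of $A$. We first prove that all axes are primitive. Then we derive the identities for $\beta=\frac12$, and finally we treat $\beta\neq\frac12$. Strictness means that
\begin{equation}\label{e:strict}
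xy\equiv\alpha\bigl(\varphi_a(x)y+\varphi_a(y)x\bigr)\pmod{\sspan a}\quad\text{for }x,y\in\sspan a\oplus A_\alpha(a).
\end{equation}

Let $b\neq a$ be any axis. Write $b=\varphi a+u+v$ with $u\in A_\alpha(a)$ and $v\in A_\beta(a)$. Then $u^2=\rho a$ for some $\rho\in\F$. The equation $b^2=b$ gives \eqref{e:uv} and $v^2\in\sspan{a,u}$. So $B=\sspan{a,u,v}=\sspan{a,b,ab}$ is a subalgebra. We keep this notation throughout the section.

If $\dim B=2$ and $ab=pa+qb$, then $b-\varphi a\in B_q(a)$. Its square lies in $\sspan a$, by strictness when $q=\alpha$ and by the grading when $q=\beta$. Thus in this case
\begin{equation}\label{e:dim2}
2q\varphi=1.
\end{equation}

\begin{lem}\label{l:local}
The axis $b$ is primitive in $B$.
\end{lem}
\begin{proof}
If $\dim B=2$, then $q\neq0$ by \eqref{e:dim2}. So $ab\neq a$ and $B_1(b)\neq B$.

Suppose that $\dim B=3$ and $\dim B_1(b)\geq2$. As $ab\neq a$, the subalgebra $B_1(b)\cap\sspan{a,u}$ is spanned by an element $m=\lambda a+u$, and $B_1(b)=\sspan{b,m}$. The three components of $bm=m$ give
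$$\rho=\lambda(1-\varphi),\qquad\alpha(\varphi+\lambda)=1,\qquad2\beta(\varphi-\lambda)=1.$$
Since $m^2=(\lambda^2+\rho)a+2\alpha\lambda u$ lies in $\sspan m$, we obtain
$$0=\lambda^2+\rho-2\alpha\lambda^2=\lambda(\alpha-1)(\varphi-\lambda).$$
Hence $\lambda=0$, $\alpha=2\beta\neq0$, $\varphi=\frac1{2\beta}$, and $u^2=uv=0$. In particular, $\sspan u$ is an ideal of $B$ contained in $B_1(b)$.

Let $\gamma\in\{\alpha,\beta\}$ be the remaining eigenvalue of $ad_b$ on $B$, and write $a=\mu b+\nu u+n$ with $n\in B_\gamma(b)$. Then $nu\in\sspan u\cap B_\gamma(b)=0$. So $au=\mu u$, that is, $\mu=\alpha$. Modulo $\sspan u$, the decompositions with respect to $a$ and $b$ now give
$$(1-\beta)\varphi a+\beta b\equiv ab\equiv\gamma a+\alpha(1-\gamma)b.$$
The coefficients of $b$ show that $\gamma=\frac12$, and then those of $a$ show that $\beta=\frac12$. Thus $\alpha=1$; a contradiction.
\end{proof}

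Proposition~\ref{p:2gen} therefore applies within $B$, and the pair $a,b$ has a type. We write $a=\varphi'b+u'+v'$ with $u'\in B_\alpha(b)$ and $v'\in B_\beta(b)$.

\begin{lem}\label{l:pair}
The pair $a,b$ has the following properties.
\begin{enumerate}[$(i)$]
\item In type $(C)$, we have $\alpha\in\{-1,\frac12\}$ and $\varphi=\frac1{2\alpha}$.
\item In type $(S)$, we have $ab=\alpha a+\beta b$, $\varphi=\frac1{2\beta}$, and $\varphi'=\frac{\beta}{1-\alpha}$.
\item If $\beta\neq\frac12$ and $\dim B=3$, then $3\alpha(\alpha+\beta)=1+\beta$ and $\alpha\notin\{-1,\frac12\}$.
\item If $\beta=\frac12$, then $\alpha=-1$ or $\varphi=1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\dim B=2$. By \eqref{e:pq} and \eqref{e:dim2}, we have $2pq=1-q$. If $p=q$, then $q\in\{-1,\frac12\}$, which gives $(i)$ and the two-dimensional case of $(iv)$. In type $(S)$ we have $2pq=2\alpha\beta=1-\beta$. So $q=\beta$, which gives $(ii)$.

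Let $\dim B=3$. On $B$, both $ad_a$ and $ad_b$ have trace $1+\alpha+\beta$, and $ad_v$ has trace zero. By \eqref{e:uv} and $u^2\in\sspan a$, the trace of $ad_u$ is $\frac12-\beta\varphi$. Since $b=\varphi a+u+v$, it follows that
\begin{equation}\label{e:trace}
(1+\alpha)(1-\varphi)=\half-\beta.
\end{equation}
This proves $(iv)$. For $\varphi=\frac{\alpha+\beta}{2(1-\alpha)}$, equation \eqref{e:trace} is equivalent to $3\alpha(\alpha+\beta)=1+\beta$. Substituting $\alpha=-1$ or $\alpha=\frac12$ in the latter gives $\beta=\frac12$.
\end{proof}

In the next two lemmas, $M$ is the vector space $A/B$. The involutions $\tau_a,\tau_b$ and the multiplications by elements of $B$ act on $M$. For an axis $c$ of $A$ lying in $B$, the eigenspace $M_\lambda(c)$ is the image of $A_\lambda(c)$. Therefore
\begin{gather*}
M=M_\alpha(a)\oplus M_\beta(a),\qquad uM_\alpha(a)=0,\\
u'M_1(b)\subseteq M_\alpha(b),\qquad v'M_1(b)\subseteq M_\beta(b).
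\end{gather*}
Moreover, $ad_a=\frac{\alpha+\beta}2+\frac{\alpha-\beta}2\tau_a$ on $M$. By Lemma~\ref{l:local}, the axis $b$ is primitive in $A$ as soon as $M_1(b)=0$.

\begin{lem}\label{l:prim1}
If $\beta\neq\frac12$, then $b$ is primitive in $A$.
\end{lem}
\begin{proof}
In type $(L)$, the axis $b=a^{\tau_b\tau_a}$ is conjugate to $a$. In the other two types, $\tau_b$ fixes $a$, so $v'=0$. Suppose that $0\neq x\in M_1(b)$. Since $ax=\varphi'x+u'x$, we see that
\begin{equation}\label{e:imp}
ax\in M_1(b)\quad\text{implies}\quad ax=\varphi'x.
\end{equation}

Consider type $(S)$. Here $b=\varphi a+v$ and $b'=b^{\tau_a}=\varphi a-v$. As $\tau_b$ commutes with $\tau_a$, we have $\tau_{b'}=\tau_b$. The fixed space $N$ of this involution in $M$ is invariant under multiplication by $B$, and both $ad_b$ and $ad_{b'}$ are roots of $(\xi-1)(\xi-\alpha)$ on $N$. Subtracting these two equations, we get
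$$\varphi(ad_a\,ad_v+ad_v\,ad_a)=(1+\alpha)ad_v\quad\text{on }N.$$
The left side equals $\varphi(\alpha+\beta)ad_v$, because $ad_v$ interchanges $M_\alpha(a)$ and $M_\beta(a)$. Since $\varphi(\alpha+\beta)-1-\alpha=\frac{\alpha-1}{2\beta}\neq0$, we have $vN=0$. Thus $ax=2\beta x$, and \eqref{e:imp} gives $2\beta=\frac\beta{1-\alpha}$. So $\alpha=\frac12$, which is impossible in type $(S)$.

Consider type $(C)$. Now $\tau_a$ fixes $b$, so $ad_a$ and $ad_b$ commute on $M$. By \eqref{e:imp}, the scalar $\varphi'=\frac1{2\alpha}$ is an eigenvalue of $ad_a$ on $M$, so it equals $\alpha$ or $\beta$. As $\alpha\in\{-1,\frac12\}$, this forces $\alpha=-1$, $\beta=-\frac12$, and $A_\beta(a)\neq0$. For these parameters, Proposition~\ref{p:2gen} and Lemma~\ref{l:pair}$(iii)$ show that no axis forms a pair of type $(S)$ or $(L)$ with $a$. Hence $\tau_a$ fixes all generators of $A$, and $A_\beta(a)=0$; a contradiction.
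\end{proof}

Suppose now that $\beta=\frac12$, so that $\varphi'=\varphi$. Comparing the two expressions \eqref{e:ad} for $ab$ in $B$, we obtain
\begin{equation}\label{e:k}
b^{\tau_a}+kb=a^{\tau_b}+ka,\qquad k=\frac{\alpha+\frac12-2(1-\alpha)\varphi}{\alpha-\frac12}.
\end{equation}
If $\varphi=1$, then $k=3\neq\pm1$. If $\varphi\neq1$, then $\alpha=-1$ by Lemma~\ref{l:pair}$(iv)$. In that case $\operatorname{char}\F\neq3$, because $\alpha\neq\beta$, and $k=\frac{1+8\varphi}3$.

\begin{lem}\label{l:prim2}
If $\beta=\frac12$, then $b$ is primitive in $A$.
\end{lem}
\begin{proof}
The element $s=ab-\frac12(a+b)$ is fixed by $\tau_a$ and $\tau_b$. As in \eqref{e:s},
$$s=\pi a+(\alpha-\half)u=\pi b+(\alpha-\half)u',\qquad\pi=\tfrac{\varphi-1}2.$$
In particular, $s$ acts on $M_\alpha(a)$ as the scalar $\pi\alpha$.

We claim that $ad_s$ commutes on $M$ with $ad_y$ for all $y\in B$. The elements $y\in B$ with this property form a subspace $C$, which is invariant under $\tau_a$ and $\tau_b$. It contains $s$ and $a$, and hence $u$ and $a^{\tau_b}$. By \eqref{e:k}, it contains $(k-1)v$. So we may assume that $k=1$, and then $\alpha=-1$ and $\varphi=\frac14$.

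Put $a'=a^{\tau_b}$. The element $e=a+a'=b+b^{\tau_a}=2\varphi a+2u$ is fixed by both $\tau_a$ and $\tau_b$. Hence $\tau_a$ fixes $a'$ and commutes with $\tau_{a'}$. Also, $v=b-\frac12e$ is fixed by $\tau_b$, so it is negated by both $\tau_a$ and $\tau_{a'}=\tau_b\tau_a\tau_b$. Let $M^{\pm\pm}$ be the joint eigenspaces of $\tau_a$ and $\tau_{a'}$. On $M^{++}$, the element $e$ acts both as $2\alpha=-2$ and as $2\varphi\alpha=-\frac12$, so $M^{++}=0$. Therefore $ad_v$ annihilates $M^{--}$ and preserves $M^{+-}\oplus M^{-+}$. The operator $ad_s$ preserves the first of these spaces. On the second it is the scalar $\pi\alpha$, because $M_\alpha(a')=M_\alpha(a)^{\tau_b}$. Thus $v\in C$, and the claim is proved.

Suppose that $0\neq x\in M_1(b)$. By the claim, $sx=\pi x+(\alpha-\frac12)u'x$ lies in $M_1(b)$. Hence $u'x=0$, $sx=\pi x$, and $ax=\varphi x+y$, where $y=v'x\in M_{1/2}(b)$.

Let $\varphi=1$. Then $s=(\alpha-\frac12)u'$, so the claim gives $u'y=v'(u'x)=0$. Thus $ay=\frac12y+v'y$, where $v'y$ is fixed by $\tau_b$. The $M_{1/2}(b)$-component of the equation $(ad_a-\alpha)(ad_a-\frac12)x=0$ is therefore $(1-\alpha)y=0$. So $ax=x$, which is impossible in $M$.

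Let $\varphi\neq1$. Then $\pi\neq\pi\alpha$. As $ad_s$ commutes with $\tau_a$, the $M_\alpha(a)$-component of $x$ is zero. So $ax=\frac12x$, whence $\varphi=\frac12$ and $k=\frac53$. On the other hand, $x^{\tau_a}=-x$ and $x^{\tau_b}=x$, so $b^{\tau_a}x=x$ and $a^{\tau_b}x=\frac12x$. Multiplying \eqref{e:k} by $x$ gives $k=-1$. This is a contradiction, since $8\neq0$ in $\F$.
\end{proof}

We now know that all axes of $A$ are primitive, and they span $A$ by Lemma~\ref{l:span}. In the next three lemmas $\beta=\frac12$, and we use the form from Proposition~\ref{p:form}.

\begin{lem}\label{l:baric}
If $\alpha\neq-1$, then $w=\varphi_a$ is a homomorphism, $w(b)=1$ for every axis $b$, and $(x,y)=w(x)w(y)$ for all $x,y\in A$.
\end{lem}
\begin{proof}
By Lemma~\ref{l:pair}$(iv)$, the map $w$ equals $1$ on all axes. For axes $b$ and $c$, formula \eqref{e:ad} gives $w(bc)=(1-\alpha)(b,c)+\alpha$. By linearity,
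$$(ax,y)=w(xy)=(1-\alpha)(x,y)+\alpha w(x)w(y).$$
For $x\in A_\lambda(a)$ with $\lambda\in\{\alpha,\frac12\}$, this reads $(\lambda+\alpha-1)(x,y)=0$. Since $\alpha\neq\frac12$, the space $\ker w$ is orthogonal to $A$. Hence $(x,y)=w(x)w(y)$, and so $w(xy)=w(x)w(y)$.
\end{proof}

If $\alpha=-1$, put $w=0$. Following~\cite{GMS}, we linearize the required identity. Define
\begin{gather*}
f(x)=x^3-(1+\alpha)w(x)x^2+\alpha(x,x)x,\\
T(x,y,z)=\sum\bigl(x(yz)-(1+\alpha)w(x)yz+\alpha(y,z)x\bigr),
\end{gather*}
where the sum is over the cyclic permutations of $x,y,z$. The map $T$ is symmetric and trilinear, and it commutes with automorphisms.

\begin{lem}\label{l:T}
Let $c$ be any axis, and let the subscript $\alpha$ denote projection on $A_\alpha(c)$. Then $T(c,x,y)=(2\alpha-1)(x_\alpha y_\alpha)_\alpha$ for all $x,y\in A$. In particular, $c$ is strict if and only if $T(c,A,A)=0$.
\end{lem}
\begin{proof}
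We have $T(c,c,c)=0$. Let $x\in A_\lambda(c)$ and $y\in A_\mu(c)$ with $\lambda,\mu\in\{\alpha,\frac12\}$. Then $w(x)=w(y)=0$ and $(1+\alpha)(x,y)=0$; for $\alpha\neq-1$ this follows from Lemma~\ref{l:baric}. We find that $T(c,c,y)=(2\mu-1)(\mu-\alpha)y=0$ and
$$T(c,x,y)=c(xy)+(\lambda+\mu-1-\alpha)xy+\alpha(x,y)c.$$
If $\lambda\neq\mu$, then $xy\in A_{1/2}(c)$ and $(x,y)=0$, so this vanishes. If $\lambda=\mu$, then $xy=\lambda(x,y)c+(xy)_\alpha$, and so
$$T(c,x,y)=\bigl(\lambda(2\lambda-\alpha)+\alpha\bigr)(x,y)c+(2\lambda-1)(xy)_\alpha.$$
The first coefficient is $\frac12(1+\alpha)$ for $\lambda=\frac12$ and $\alpha(1+\alpha)$ for $\lambda=\alpha$. So the first summand vanishes.
\end{proof}

\begin{lem}\label{l:identity}
We have $T=0$ and $f=0$, and all axes of $A$ are strict.
\end{lem}
\begin{proof}
The subspace $K=\{x\in A\mid T(x,A,A)=0\}$ contains $a$ and is invariant under automorphisms. We show that it contains every axis $b\neq a$. By \eqref{e:k}, we have $b^{\tau_a}+kb\in K$. Applying $\tau_a$ gives $b+kb^{\tau_a}\in K$, and hence $(1-k^2)b\in K$. So we may assume that $k=\pm1$. Then $\varphi\neq1$ and $\alpha=-1$.

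Put $S(x,y)=T(b,x,y)$ and $N=\{x\in A\mid S(x,A)=0\}$. We must show that $S=0$. Since $b^{\tau_a}\equiv-kb$ modulo $K$, we have
\begin{equation}\label{e:S}
S(x,y)^{\tau_a}=-kS(x^{\tau_a},y^{\tau_a}).
\end{equation}
Thus $N$ is invariant under $\tau_a$, as well as under $\tau_b$. It contains $a$, and by Lemma~\ref{l:T} it contains $\sspan b\oplus A_{1/2}(b)=(ad_b+1)A$. In particular, $B\subseteq N$.

From $1=(b,b)=\varphi^2+(u,u)+(v,v)$ and $\varphi=(ab,b)=\varphi^2-(u,u)+\frac12(v,v)$, and from the symmetric equations, we get
$$(u,u)=(u',u')=\tfrac13(1-\varphi)^2\neq0.$$
So $A_{-1}(a)=\sspan u\oplus Y$, where $Y$ is the orthogonal complement of $u$ in $A_{-1}(a)$. For $y\in Y$, strictness gives $uy=(a,uy)a=-(u,y)a=0$. Therefore
\begin{equation}\label{e:Y}
(ad_b+1)y=(1-\varphi)y+vy.
\end{equation}
Here $\tau_a$ fixes the first summand and negates the second. It follows that $Y\subseteq N$, and so $\tau_a$ acts as $-1$ on $A/N$.

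Let $k=1$. The involution $\tau_b$ is trivial on $A/N$. By \eqref{e:ad}, the axes $b$ and $b^{\tau_a}$ act on $A/N$ as $-1$, while $a$ and $a^{\tau_b}$ act as $\frac12$. Now \eqref{e:k} gives $-2=1$ on $A/N$. Hence $N=A$.

Let $k=-1$, and take a value $z=S(x_1,x_2)$. By \eqref{e:S}, it is fixed by $\tau_a$, so $z\in\sspan{a,u}+y$ for some $y\in Y$. By Lemma~\ref{l:T}, we have $(ad_b+1)z=0$. Then \eqref{e:Y} gives $(1-\varphi)y+vy\in B$, and so $y\in B$. Thus $z\in B_{-1}(b)=\sspan{u'}$. Since the form is Frobenius and $\alpha=-1$, the expression $(T(x_1,x_2,x_3),x_4)$ is symmetric in all four arguments. As $u'\in N$, we obtain $(z,u')=(S(u',x_2),x_1)=0$. Hence $z=0$.

So $K=A$, that is, $T=0$, and all axes are strict by Lemma~\ref{l:T}. Finally,
$$f(x+y)=f(x)+f(y)+T(x,x,y)+T(x,y,y),$$
so $f$ is additive. It vanishes on all scalar multiples of axes, and therefore on $A$. This step requires no division by $3$.
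\end{proof}

This proves parts $(i)$ and $(ii)$ of Theorem~\ref{th:1}. For part $(iii)$ we use a theorem of M.~Hall~\cite{Hall}: if any two points of a Fischer space are collinear, then any three points not on a line generate an affine plane of order~$3$.

\begin{lem}
If $\beta\neq\frac12$, then $A$ is one of the algebras in Theorem~\ref{th:1}$(iii)$.
\end{lem}
\begin{proof}
If there is a pair of type $(S)$, then $(c)$ holds by Proposition~\ref{p:skew}. Otherwise $A$ has the form from Proposition~\ref{p:form}, and the set $X$ of all axes is a Fischer space by Corollary~\ref{c:fischer}. Collinear points are conjugate under an automorphism, so a point collinear with a strict axis is strict. Call a line {\it degenerate} if its points are linearly dependent. In that case $\beta=-1$ and the three points sum to zero. There are three cases.

{\it Case 1: some strict axis $a$ lies on a non-degenerate line.} By Lemma~\ref{l:pair}$(iii)$, we have $3\alpha(\alpha+\beta)=1+\beta$ and $\alpha\notin\{-1,\frac12\}$. By Lemma~\ref{l:pair}$(i)$, a strict axis is collinear with all other points. So all points are strict and any two are collinear.

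Suppose that $X$ is larger than the given line. Then this line lies in an affine plane of order~$3$. For each of the four lines through $a$ in this plane, take the sum of its two points other than $a$, and call these sums $\ell_1,\ldots,\ell_4$. By \eqref{e:line},
$$\ell_1\ell_2=(\alpha+\beta)(\ell_1+\ell_2)+\tfrac{\alpha-\beta}2(\ell_3+\ell_4).$$
Each $\ell_i$ is fixed by $\tau_a$, and $\alpha\varphi_a(\ell_i)=\frac{\alpha(\alpha+\beta)}{1-\alpha}=\frac{1+\alpha+\beta}2$. So \eqref{e:strict} gives
$$(\alpha+\beta-1)(\ell_1+\ell_2)+(\alpha-\beta)(\ell_3+\ell_4)\in\sspan a,$$
and the same holds after any permutation of the indices. Since
$$(\alpha+\beta-1)^2-(\alpha-\beta)^2=(2\alpha-1)(2\beta-1)\neq0,$$
we get $\ell_i+\ell_j\in\sspan a$ for all $i\neq j$. Hence every $\ell_i$ lies in $\sspan a$ and all four lines are degenerate; a contradiction. Thus $(d)$ holds.

{\it Case 2: all lines through strict axes are degenerate, and there is such a line $\{a,b,c\}$.} Then $\beta=-1$, $\operatorname{char}\F\neq3$, and the form equals $-\frac12$ on collinear pairs. Suppose that $d$ is a further point. Since $(d,a+b+c)=0$, it is not collinear with one of the three points, say $a$. As $\alpha\neq\beta$, Lemma~\ref{l:pair}$(i)$ gives $\alpha=\frac12$, so the form equals $1$ on non-collinear pairs. The involution $\tau_a$ fixes $d$ and swaps $b$ and $c$, so $(d,b)=(d,c)=-\frac12$. Thus $d$ is collinear with $b$, and $-b-d$ is an axis. This axis has non-zero components in both $A_\alpha(a)$ and $A_\beta(a)$. So it lies on a non-degenerate line through $a$; a contradiction.

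Therefore $A=\sspan{a,b}\cong2B(-1)$. In this algebra $x=\lambda a+\mu b$ satisfies $x^3=(\lambda^2-\lambda\mu+\mu^2)x$, and $(b)$ holds.

{\it Case 3: the strict axis $a$ lies on no line.} Then $A=\sspan a\oplus A_\alpha(a)$. If $A=\sspan a$, then $(a)$ holds. Otherwise $\alpha\in\{-1,\frac12\}$. By Lemma~\ref{l:pair}$(i)$ and \eqref{e:strict}, each axis $b\neq a$ acts as $\frac12$ on $A/\sspan{a,b}$. If $\alpha\neq\frac12$, this quotient is zero and $A\cong2B(-1)$. If $\alpha=\frac12$, then $A_\beta(b)=0$ for every axis $b$, so all pairs have type $(C)$. The map $w=\varphi_a$ equals $1$ on $X$, and by linearity $xy=\frac12(w(x)y+w(y)x)$. Hence $w$ is a homomorphism and $(a)$ holds.
\end{proof}

\section{Primitive $\J(\alpha,\beta)$-axial algebras with any number of generators}\label{s:all}
Here we prove Theorem~\ref{th:2} and Corollary~\ref{c:dim}. The image of a primitive axis in a quotient algebra is either zero or a primitive axis, so quotients of primitive axial algebras are again primitive axial algebras.

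\begin{lem}\label{l:matsuo}
For every Fischer space $X$ and all $\alpha,\beta$, each point $a$ is a primitive axis of $M_{\alpha,\beta}(X)$, and $\tau_a$ is the linear extension of $\sigma_a$.
\end{lem}
\begin{proof}
This extension is an automorphism. By the definition of the product, the condition of Lemma~\ref{l:axis} holds for every $x\in X$.
\end{proof}

Part $(i)$ of Theorem~\ref{th:2} follows from Lemma~\ref{l:matsuo}, Corollary~\ref{c:fischer}, and Proposition~\ref{p:skew}, because $2B(\alpha)=M_{\alpha,\beta}(X)$ for the space $X$ with two points.

Now let $\beta=\frac12$, so that Proposition~\ref{p:form} applies. If $\alpha=0$ and $x,y\in A_0(a)$ for a primitive axis $a$, then $\varphi_a(xy)=(ax,y)=0$. This proves part $(ii)$. In the next two lemmas, $A$ is generated by a closed set $X$ of primitive $\J(\alpha,\frac12)$-axes.

\begin{lem}\label{l:twist}
Let $t:A\to\F$ be a linear map equal to $1$ on $X$. Suppose that $\theta\neq\frac12$ and $\alpha'=(1-2\theta)\alpha+\theta\neq1$. Then $X$ is a closed generating set of primitive $\J(\alpha',\frac12)$-axes of $A^{(\theta)}$, with the same Miyamoto involutions. Moreover, $(A^{(\theta)})^{(\theta')}=A$ if $(1-2\theta)(1-2\theta')=1$.
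\end{lem}
\begin{proof}
We have $1-2\alpha'=(1-2\theta)(1-2\alpha)\neq0$. Let $a\in X$. Since $X$ spans $A$, the involution $\tau_a$ preserves $t$, so it is an automorphism of $A^{(\theta)}$. Furthermore, $a\ast a=a$ and, modulo $\sspan a$,
$$a\ast x\equiv(1-2\theta)ax+\theta x\equiv\half(\alpha'+\half)x+\half(\alpha'-\half)x^{\tau_a}.$$
So Lemma~\ref{l:axis} applies. Substitution shows that $(A^{(\theta)})^{(\theta')}=A^{(\theta'')}$, where $1-2\theta''=(1-2\theta)(1-2\theta')$.
\end{proof}

A trace need not exist, but one extra dimension always provides it.

\begin{lem}\label{l:cover}
Suppose that no linear map $A\to\F$ equals $1$ on $X$. On $\widehat A=A\oplus\sspan z$ define
$$(x+\lambda z)\circ(y+\mu z)=xy+\bigl((1-\alpha)(x,y)+\alpha\lambda\mu\bigr)z,\qquad t(x+\lambda z)=\lambda.$$
Then $\widehat X=\{a+z\mid a\in X\}$ is a closed generating set of primitive $\J(\alpha,\frac12)$-axes of $\widehat A$, and $t$ is a trace. We have $z\circ y=\alpha t(y)z$ for all $y\in\widehat A$, and $\widehat A/\sspan z\cong A$.
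\end{lem}
\begin{proof}
Let $a\in X$ and extend $\tau_a$ to $\widehat A$ by fixing $z$. This is an automorphism, since $\tau_a$ preserves the form. It fixes $\hat a=a+z$, which is an idempotent. For $y=x+\lambda z$, formula \eqref{e:ad} gives
$$\hat a\circ y=(1-\alpha)\varphi_a(x)\hat a+\half(\alpha+\half)y+\half(\alpha-\half)y^{\tau_a}.$$
By Lemma~\ref{l:axis}, $\hat a$ is a primitive axis with Miyamoto involution $\tau_a$, and so $\widehat X$ is closed. The span of $\widehat X$ projects onto $A$. If it did not contain $z$, it would be the graph of a linear map $A\to\F$ equal to $1$ on $X$. So $\widehat X$ spans $\widehat A$. The other claims are immediate from the definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}$(iii)$]
Put $\theta=-\frac{\alpha}{1-2\alpha}$. Then $(1-2\theta)(1-2\alpha)=1$, and $\alpha'=0$ in Lemma~\ref{l:twist}. If $A$ has a trace, then $J=A^{(\theta)}$ is of Jordan type $\frac12$ and $A=J^{(\alpha)}$.

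Otherwise, put $J=\widehat A^{(\theta)}$, so that $A\cong J^{(\alpha)}/\sspan z$. In terms of the product of $J$, the equation $z\circ y=\alpha t(y)z$ reads $(1-2\alpha)zy+\alpha y=0$. Hence $\mathbf 1=(2-\frac1\alpha)z$ is an identity element of $J$, and $t(\mathbf 1)=2-\frac1\alpha$.

Conversely, $J^{(\alpha)}$ is a primitive $\J(\alpha,\frac12)$-axial algebra by Lemma~\ref{l:twist}. If $t(\mathbf 1)=2-\frac1\alpha$, then $\mathbf 1\ast y=\alpha t(y)\mathbf 1$, so $\sspan{\mathbf 1}$ is an ideal. It contains no generating axis, because $t(\mathbf 1)\neq1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:dim}]
Let $A$ be generated by at most $n$ primitive axes, and let $X$ be their closure. The constructions of Lemmas~\ref{l:twist} and~\ref{l:cover} preserve the action of the Miyamoto involutions on $X$. By Lemma~\ref{l:span}, they produce algebras generated by at most $n$ axes. They do not decrease the dimension, and they pass from any value of $\alpha$ to any other. So $d_n(\alpha,\frac12)=d_n(0,\frac12)$.

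Let $\beta\neq\frac12$. By Proposition~\ref{p:skew}, after replacing the generators by $a,a'$ if necessary, we may assume that $X$ has no pair of type $(S)$. Then $X$ is a Fischer space. By Lemmas~\ref{l:matsuo} and~\ref{l:span}, the algebra $M_{0,1/2}(X)$ is generated by at most $n$ axes. Hence $\dim A\leq|X|\leq d_n(0,\frac12)$.

By~\cite{DRS}, we have $d_4(0,\frac12)\leq81$. The bound is attained by $M_{\alpha,\beta}(X)$, where $X$ is Hall's triple system on $81$ points~\cite{Hall}, a Fischer space generated by four points.
\end{proof}

\section{Sharpness of Theorem~\ref{th:1}}\label{s:ex}

\begin{prop}
The algebras in $(c)$ and $(d)$ of Theorem~\ref{th:1}$(iii)$ contain strict axes. They are neither pseudo-composition algebras nor train algebras of rank~$3$.
\end{prop}
\begin{proof}
Both are primitive axial algebras by Lemma~\ref{l:matsuo}. In $(c)$, let $a,a'$ be the defining basis. Then $b=\beta(a+a')$ is an idempotent, $b(a-a')=\beta(a-a')$, and swapping $a$ and $a'$ is an automorphism. So $b$ is a primitive axis with $A_\alpha(b)=0$. In $(d)$, let $a,b$ be two basis axes and write $u^2=\rho a+\delta u$. The trace computation of Lemma~\ref{l:pair} gives $(1+\alpha)(1-\varphi)=\frac12-\beta+\delta$. The condition in $(d)$ is equivalent to \eqref{e:trace}, so $\delta=0$ and $a$ is strict.

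In a pseudo-composition algebra or a train algebra of rank~$3$, linearizing the identity shows that the eigenvalues of all non-zero idempotents lie in one set $\{1,\frac12,\eta\}$, where $\eta=-1$ or $\eta=\lambda_2$, respectively. In $(c)$ and $(d)$ both $\alpha$ and $\beta$ occur as eigenvalues, and neither equals $\frac12$.
\end{proof}

In both classes the elements $y,y^2,y^3$ are linearly dependent for every $y$. So the next example shows that at least one axis must be assumed primitive.

\begin{prop}
For every $\eta\notin\{1,\frac12\}$ there is a $4$-dimensional $\PC(\eta)$-axial algebra with an element $y$ such that $y,y^2,y^3$ are linearly independent.
\end{prop}
\begin{proof}
Take a basis $e,n,x,z$ with
$$e^2=e,\quad en=n,\quad ex=\half x,\quad ez=\eta z,\quad x^2=n+z,$$
all other products being zero. Then $e$ is a $\PC(\eta)$-axis. The linear map that fixes $n$ and $z$ and sends
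$$e\mapsto e'=e+x-n+\tfrac1{1-2\eta}z,\qquad x\mapsto x-2n+\tfrac2{1-2\eta}z$$
preserves these relations, so $e'$ is also an axis. The subalgebra $\gen{e,e'}$ contains the components of $e'$ with respect to $e$, so it is the whole algebra. For $y=e+n+z$ we have $y^2-y=n+(2\eta-1)z$ and $y^3-y=2n+(2\eta-1)(\eta+1)z$. These two elements and $y$ are linearly independent.
\end{proof}

Finally, without the grading no identity beyond commutativity survives, even when all generators are primitive and satisfy $A_\eta(a)^2=0$.

\begin{prop}
Let $\mathcal F$ be the law obtained from $\PC(\eta)$ by adding $\frac12$ to $\frac12\ast\frac12$. Then every commutative algebra embeds in a primitive $\mathcal F$-axial algebra.
\end{prop}
\begin{proof}
For each element $d$ of a basis of the given algebra, adjoin two new basis elements with product $d$, all other new products being zero. We obtain an algebra $D$ generated by elements $d_i$ with $d_i^2=0$. Take new basis elements $e,z,p,q,r_i$, and put
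$$W=\sspan{p,q,r_i\mid i}\oplus D,\qquad A=\sspan{e,z}\oplus W.$$
Keep the product of $D$, and set $e^2=e$, $ez=\eta z$, $ex=\frac12x$ for $x\in W$, $pq=z$, and $zr_i=d_i$. All other products of basis elements are zero. The idempotents $e$, $e+p$, $e+q$, and $e+r_i$ generate $A$. With $\gamma=\frac2{1-2\eta}$, their eigenspaces are as follows, and $e+q$ is symmetric to $e+p$.
$$\begin{array}{c|c|c}
a&A_\eta(a)&A_{1/2}(a)\\ \hline
e&\sspan z&W\\
e+p&\sspan z&\sspan{p,\,q+\gamma z,\,r_i\mid i}\oplus D\\
e+r_i&\sspan{z-\gamma d_i}&W
\end{array}$$
In each case $A=\sspan a\oplus A_\eta(a)\oplus A_{1/2}(a)$, $A_\eta(a)^2=0$, and $A_\eta(a)A_{1/2}(a)\subseteq D\subseteq A_{1/2}(a)$. So all these idempotents are primitive $\mathcal F$-axes.
\end{proof}

\end{document}
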